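\documentclass[12pt]{amsart}
\newcommand{\CP}{{\mathbb {CP}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\one}{{\bf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Universality of spaces of non-resultant systems]{Universality of spaces of
non-resultant quadratic systems and of non-singular real cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every connected finite polyhedron is homotopy equivalent, up to a Lie group factor, to
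a connected component of the space of non-resultant systems of $n$ quadratic forms in
$\R^n$, for all large $n$. Up to a finite covering, the same holds for the spaces of
non-singular real cubic hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be the space of real quadratic forms in $\R^n$. A system of $k$ forms is called
{\em resultant} if they have a common zero in $\R^n\sm 0$; such systems form a variety
$\Sigma\subset W^k$. V.~Vassiliev found the cohomology of $W^k\sm\Sigma$ for $n=2$ (for
forms of any degrees) in \cite{V2}, and its rational cohomology for $n=3$ in \cite{V3}.
For $k>n$ the homology of spaces of this kind is known in a stable range of dimensions,
see \cite{AKY}, \cite{Vst}. Systems of few forms can be studied through their spectral
varieties, see \cite{Agr}, \cite{DIK}. A parallel classical problem concerns the
components of the space of non-singular real cubic forms, i.e. the rigid isotopy classes
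of cubic hypersurfaces; see \cite{ACT} for their topology in the case of surfaces, and
\cite{FK} for threefolds and fourfolds. We show that for large $n$ both problems contain
the homotopy theory of all finite polyhedra.

Let $\Gamma$ be the group of transformations of $W^n$ induced by orientation-preserving
linear changes of the source and of the target. It is homotopy equivalent to
$SO(n)\times SO(n)$ for odd $n$, and to $PSO(n)\times SO(n)$ for even $n$.

\begin{theorem}\label{t1}
For any connected finite polyhedron $K$ and all sufficiently large $n$, the space
$W^n\sm\Sigma$ has a connected component which is $\Gamma$-equivariantly diffeomorphic
to $\Gamma\times C$, where $C$ is a manifold homotopy equivalent to $K$. The systems of
this component have no common zeros even in $\C^n\sm 0$.
\end{theorem}

A real cubic form is {\em non-singular} if it defines a smooth hypersurface in
$\CP^{n-1}$.

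\begin{theorem}\label{t2}
For any connected finite polyhedron $K$ and all sufficiently large $n$, some connected
component of the space of non-singular real cubic forms in $n$ variables has a finite
covering diffeomorphic to $GL^+(n,\R)\times C$, where $C$ is homotopy equivalent to $K$.
\end{theorem}

\begin{example} \rm
Let $\pi$ be any finitely presented group. For large odd $n$ the group
$\pi\times\Z_2\times\Z_2$ is the fundamental group of a component of $W^n\sm\Sigma$.
Any finitely generated abelian group is a direct summand of $H_i(W^n\sm\Sigma,\Z)$, for
any fixed $i\ge1$ and large $n$. There are rigid isotopy classes of real cubic
hypersurfaces whose fundamental groups have unsolvable word problem.
\end{example}

These are universality theorems in the sense of Mn\"ev \cite{Mn}; see also \cite{KM},
\cite{Vak}. In Mn\"ev's theorem the polyhedron is encoded in incidence or orientation
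conditions that we are free to impose. Our spaces are open subsets of vector spaces and
depend on $n$ only, so all conditions must be enforced by the resultant (or the
discriminant) itself.

The idea is as follows. We take a small {\em core} system depending on parameters, and
add to it $N$ standard systems in new variables. Near the family thus obtained, the
resultant consists of exponentially many smooth walls. Many of them pass at a distance
about $2^{-\sqrt N}$ from the family, and they surround it from all sides. The adjacent
component is therefore a very thin tube around the $\Gamma$-orbit of the family. Other
walls cut from the parameter space a domain homotopy equivalent to $K$.

The blocks are constructed in \S\S\ref{prel}--\ref{constr}, and the tube in
\S\S\ref{rigid}--\ref{chamber}. In \S\ref{global} we prove that it gives an entire
component.

\section{First reductions}

\subsection{States and values}\label{states}

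We treat the {\em resultant problem} (Theorem \ref{t1}) and the {\em cubic problem}
(Theorem \ref{t2}) together. In the latter, $\Gamma=GL^+(n,\R)$. Setting $z_0=1$, we
regard forms as polynomials in $\R^m$, $m=n-1$. Let $E=\sum_{i\ge1}z_i\partial_i$ be the
Euler field, so that $\partial_0f=d\cdot f-Ef$ for a form of degree $d$.

In the resultant problem, a {\em system} $F$ is a collection $Q=(Q_1,\dots,Q_m)$ of
quadratic polynomials together with one more quadratic polynomial $g$. In the cubic
problem, $F$ is a cubic polynomial $g$, and $Q={\rm grad}\,g$. We call $F$ {\em totally
real} if the equations $Q=0$ have $2^m$ non-degenerate solutions in $\R^m$. These
solutions $z$ are the {\em states} of $F$, and the numbers $g(z)$ are its {\em values}.
By the B\'ezout theorem, $Q$ then has no other zeros in $\CP^m$. So the complex common
zeros of $F$ (respectively, the singular points of the cubic) are exactly the states with
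zero value.

The states and values depend smoothly on $F$. The derivative of the values along a
deformation $\delta$ of $F$ is the following function on the set of states:
\begin{equation}\label{D}
D\delta=\delta g+u\cdot\delta Q,\qquad u=-dg\,(dQ)^{-1}.
\end{equation}
In the cubic problem $u=0$.

The Lie algebra of $\Gamma$ is the direct sum of two subspaces, which act as follows.

Deformations of the {\em first kind} are the derivatives $\xi(F)$ along affine vector
fields $\xi$ and, in the resultant problem, the additions of constant multiples of the
$Q_i$ to the components of $F$. For them $D\delta=0$.

A deformation of the {\em second kind}, in the resultant problem, adds $c_0g$ to $g$,
adds $cg$ to $Q$ (where $c\in\R^m$), and adds $\ell\,\partial_0F$ to $F$, where $\ell$ is
a homogeneous linear function. In the cubic problem it is $\ell\,\partial_0F$ with affine
$\ell$. By (\ref{D}) we have, respectively,
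\begin{equation}\label{second}
D\delta=g\cdot(c_0+u\cdot c+2\ell)\qquad\mbox{or}\qquad D\delta=3g\ell .
\end{equation}

\subsection{Regular domains}

Let $h_i$ be finitely many smooth functions on an open subset $T$ of a Euclidean space.
We say that they define a {\em regular domain} $O=\{\mbox{all }h_i>0\}$ if the set
$\overline O=\{\mbox{all }h_i\ge0\}$ is compact and, at each of its points, the
differentials of the $h_i$ vanishing there are all positive on some vector. A partition
of unity then gives a compactly supported {\em inward vector field}. Its flow takes
$\overline O$ into $O$ for all positive times.

\begin{lemma}\label{stab}
Shrink $T$ to a relatively compact neighborhood of $\overline O$, and replace each $h_i$
by one or several functions sufficiently $C^1$-close to it. The new functions define a
regular domain homotopy equivalent to $O$.
\end{lemma}

Indeed, the same field is inward for both domains, and its time one map takes each of them
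into the other. \hfill $\Box$ \medskip

The next lemma is a form of Dowker's description \cite{Dow} of a complex by a relation.

\begin{lemma}\label{dowker}
For any finite polyhedron $K$ there are a bilinear form $\Theta$ on $\R^k\times\R^l$ and
a number $\eta>0$ such that the inequalities
$$\eta<U_i<1-\eta,\qquad \eta<V_j<1-\eta,\qquad \Theta(U,V)>0$$
define a regular domain homotopy equivalent to $K$.
\end{lemma}

{\it Proof.} Triangulate $K$, with vertices $1,\dots,k$ and simplices
$\sigma_1,\dots,\sigma_l$. Put
$$\Theta=\kappa\sum_iU_i\sum_jV_j-\sum_{i\notin\sigma_j}U_iV_j,\qquad 0<\kappa<1/l .$$
By the Sard theorem we can choose $\kappa$ so that $d\Theta\ne0$ at all zeros of $\Theta$
in the open unit cube. For fixed $U$, the set of $V\in(0,1)^l$ with $\Theta>0$ is convex.
It is non-empty exactly when $U$ lies in one of the convex sets
$\{\sum_{i\notin\sigma_j}U_i<\kappa\sum_i U_i\}$. Since $\kappa<1/l$, several of these
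sets meet if and only if the corresponding simplices have a common vertex. By the nerve
theorem, the part of the open cube where $\Theta>0$ is homotopy equivalent to $K$.

Let $f$ be the distance to the boundary of the cube. By the semialgebraic triviality of
$f$ (\cite{BCR}, \S9.3), the further condition $f>\eta$ does not change the homotopy type
if $\eta$ is small. Regularity fails at a point only if some convex combination of the
differentials of the active linear constraints vanishes there, or if $\Theta=0$ and this
combination is proportional to $d\Theta$. Along a smooth curve of such points with a fixed
set of active constraints, $f$ is constant. These points form a semialgebraic set, so only
finitely many values of $\eta$ must be excluded. \hfill $\Box$ \medskip

We can increase $k$ at will by adding variables on which $\Theta$ does not depend.

\subsection{Blocks}

\begin{definition} \rm
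A {\em block} is a smooth family of totally real systems, depending on a parameter $p$
(possibly absent), whose states are divided into {\em visible} and {\em hidden} ones so
that the following conditions hold.

(B1) The visible values do not depend on $p$. For $\dot p\neq0$, the velocity of the
states is not the restriction of an affine vector field.

(B2) Any quadratic polynomial vanishing at all visible states is a linear combination of
the $Q_i$.

(B3) The functions $1$, $g$, the coordinates and (in the resultant problem) the components
of $u$ are linearly independent on the visible states.

(B4) If $D\delta=0$ at all visible states, then $\delta$ is the sum of a deformation of the
first kind and a vector tangent to the family.

(B5) (In the resultant problem.) Suppose that $\deg\delta Q\le1$ and that
$u\cdot\delta Q$ coincides with a quadratic polynomial on the visible states. Then
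$\delta Q$ is a linear combination of $\partial_0Q,\dots,\partial_mQ$. If moreover
$\delta Q$ is constant, then $\delta Q=0$.

A {\em core} for $K$ is a block whose visible values are $\le-1$ and whose hidden values,
as functions of $p\in T$, define a regular domain $O$ homotopy equivalent to $K$.
\end{definition}

Conditions (B1)--(B5) describe the kernels of certain linear maps, and these kernels have
constant dimension. Hence, in a compact family of blocks, a vector whose image has size
$\eta$ is at distance $O(\eta)$ from the kernel, uniformly. We always shrink $T$ so that
the core is defined over the compact closure of $T$.

\section{Preliminary facts on vector fields along finite sets}\label{prel}

This section is needed only in the resultant problem. The {\em degree} of a function on a
finite subset of an affine space is the least degree of a polynomial representing it.

Let $a\ge42$, and let $B$ be one of the sets
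$$\{\pm1\}^a,\qquad \{(0,0),(1,0),(0,1)\}\times\{\pm1\}^a .$$
The {\em base coordinates} are $x_1,\dots,x_a$ and, in the second case, also $s_1,s_2$.
Put $q=0$ in the first case and $q=s_1s_2$ in the second. The leading parts of functions on
$B$ form a graded algebra $\cA$. It equals $\R[x]/(x_1^2,\dots,x_a^2)$, tensored in the
second case with $\R[s]/(s_1,s_2)^2$.

Choose a generic basis $\{\alpha_i\}$ of affine functions of the base coordinates. Let
$\beta_1,\beta_2,\dots$ be the functions $\alpha_i+c\alpha_k$, where $i<k$ and
$c=1,\dots,11$. We may also add finitely many functions of this form with larger $c$. The
$\beta_j$ have no zeros on $B$. Let $l_j\in\cA_1$ be their leading parts.

\begin{lemma}\label{div}
Let $j\ne k$. In degrees $\le10$, the multiplication by $l_j$ is injective on $\cA$, and
the multiplication by $l_k$ is injective on $\cA/l_j\cA$. Consequently:

1. $\deg\beta_jf=\deg f+1$ if $\deg f\le10$;

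2. if $f$ and $\beta_kf/\beta_j$ have degree $\le10$, then $\deg(f/\beta_j)=\deg f-1$;

3. a non-zero element of $\cA_e$, $e\le10$, is divisible by at most $e$ of the $l_j$.
\end{lemma}

{\it Proof.} The pair $(l_j,l_k)$ is generic, and the first assertion is a Zariski open
condition on it. This condition holds for the pair $x_1+\dots+x_{21}$,
$x_{22}+\dots+x_{42}$. Indeed, the inclusion matrix of $e$-subsets in $(e+1)$-subsets of a
$21$-element set has full rank \cite{Got}. Items 1 and 3 follow at once. In item 2, the
leading part of $f$ is divisible by $l_j$. Subtract the corresponding multiple of
$\beta_j$ from $f$ and use induction on the degree. \hfill $\Box$ \medskip

Introduce a variable $y_j$ for each $\beta_j$. Let $Q$ consist of the polynomials
\begin{equation}\label{Q}
s_i^2-s_i\ \ \mbox{(in the second case)},\qquad x_i^2-1,\qquad y_j^2-\beta_j^2,
\end{equation}
to each of which a small multiple of $q$ may be added. Let
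\begin{equation}\label{g}
g=\varphi+\lambda\sum_j y_j,\qquad\lambda\ne0,
\end{equation}
where $\varphi$ is a quadratic polynomial in the base coordinates. We assume that the
multiplication by its leading part $\bar\varphi\in\cA_2$ is injective on $\cA_1$. This
holds for $\bar\varphi=l_1^2$, hence for generic $\varphi$.

Let $Z$ be the set of states lying over $B$; on it $y_j=\pm\beta_j$. A function on $Z$ is
uniquely written as $\sum_Sy^Sf_S$, where $y^S=\prod_{j\in S}y_j$ and the $f_S$ are
functions on $B$. Its degree is $\max(|S|+\deg f_S)$. The quadratic polynomials vanishing
on $Z$ are spanned by $q$ and the components of $Q$.

\begin{lemma}\label{field}
Let $\xi$ be a vector field defined at the points of $Z$, with $\deg\xi(Q)\le d$ and
$\deg\xi(g)\le d+3$.

1. If $d=2$, then $\xi=hE+\xi'$, where the function $h$ and the field $\xi'$ are affine.
If also $\deg\xi(g)\le2$, then $\xi$ is affine.

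2. If $d=1$, then $\xi$ is the sum of a constant multiple of $E$ and a constant field.

3. If $d=0$, then $\xi=0$.
\end{lemma}

{\it Proof.} 1. The equations not containing $y$ determine the base components of $\xi$.
Any function of $s$ on $B$ is affine, and $1/x_i=x_i$. Hence these components have the
form $\sum_{|S|\le2}y^S\xi_S$, where the $\xi_S$ are vector fields along $B$ of degree
$\le4$, and $\deg\xi_S(q)\le3$. The equation $Q_j=y_j^2-\beta_j^2+c_jq$ gives
\begin{equation}\label{Pj}
P_j:=y_j\xi(y_j)=\beta_j\xi(\beta_j)+\delta_j,\qquad 2\delta_j=\xi(Q_j)-c_j\xi(q).
\end{equation}
Let $P_{j,S}$ and $\delta_{j,S}$ be the coefficients of $y^S$ in these functions. They
have degree $\le5$ and vanish for $|S|>2$.

We have $\xi(y_j)=y_jP_j/\beta_j^2$. Taking the coefficient of $y^I$ in $\xi(g)$, where
$|I|\le3$, we see that the function
$$\sum_{j\in I}P_{j,I\sm j}/\beta_j^2$$
has degree $\le5$. Multiply it by all denominators but one and apply Lemma \ref{div}(2)
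repeatedly. We get $\deg(P_{j,S}/\beta_j^2)\le3$ whenever $j\notin S$.

Fix $S$ and put $e=1-|S|$. By (\ref{Pj}) and Lemma \ref{div}(1), for $j\notin S$ we have
$\delta_{j,S}=\beta_jm_j$ with $\deg m_j=\deg\delta_{j,S}-1$. If $\deg\delta_{j,S}>e+1$,
then the leading part of $\delta_{j,S}$ is proportional to that of $\xi_S(q)$, which is
thus divisible by $l_j$. This happens for at most three $j$. So for all but at most five
indices $j$,
\begin{equation}\label{mod}
\xi_S(\beta_j)=-m_j+\beta_j\cdot(\mbox{a function of degree}\le3),\qquad\deg m_j\le e,
\end{equation}
where $m_j=0$ if $e=-1$.

For affine functions $\alpha,\alpha'$ put
$\omega(\alpha,\alpha')=\alpha'\xi_S(\alpha)-\alpha\,\xi_S(\alpha')$. Its degree is at
most $5$. For $\beta_j=\alpha_i+c\alpha_k$ we have
$\omega(\alpha_i,\alpha_k)=\omega(\beta_j,\alpha_k)$, and (\ref{mod}) holds for at least
six such $\beta_j$. Suppose that $\deg\omega(\alpha_i,\alpha_k)>e+1$, or that $e=-1$ and
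$\omega(\alpha_i,\alpha_k)\neq0$. Then its leading part is divisible by six of the $l_j$,
contrary to Lemma \ref{div}(3). By bilinearity, $\deg\omega(\alpha,\alpha')\le e+1$ for all
$\alpha,\alpha'$, and $\omega=0$ if $e=-1$.

Taking $\alpha'=1$ we get $\xi_S=0$ for $|S|=2$, and $\deg\xi_S\le e+1$ otherwise. In the
latter case the part $\bar\xi$ of degree $e+1$ satisfies $l'\bar\xi(l)=l\,\bar\xi(l')$ for
all $l,l'\in\cA_1$. By Lemma \ref{div}, first $\bar\xi(l_1)=\bar hl_1$ for some
$\bar h\in\cA_e$, and then $\bar\xi(l)=\bar hl$ for all $l$.

Summing over $S$, we find an affine function $h$ on $Z$ such that the base components of
$\xi'=\xi-hE$ are affine. Since $E(Q)=-\partial_0Q$ on $Z$, we still have
$\deg\xi'(Q)\le2$. Formula (\ref{Pj}) for $\xi'$ gives $\deg y_j\xi'(y_j)\le2$. The
coefficients of $\xi'(y_j)$ have degree $\le5$, so by Lemma \ref{div}(1) the multiplication
by $y_j$ raises its degree by exactly one. Thus $\xi'$ is affine. If $\deg\xi(g)\le2$, then
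the linear part of $h$ annihilates $\bar\varphi$, so $h$ is constant.

2. Item 1 applies to both $\xi$ and $\beta_1\xi$. Hence $\xi$ is affine, and its linear
part $A$ satisfies $l_1A(z)=\bar hz$ for all coordinates $z$, with some linear $\bar h$.
Taking $z=y_2$ and $z=y_3$, we see that $\bar h$ does not contain the $y_j$ and equals
$cl_1$. So $A(z)=cz$.

3. Item 2 applies to both $\xi$ and $\beta_1\xi$. Hence $\xi$ is constant and
$l_1\xi(z)=cz$ for all coordinates $z$. Taking $z=y_1$ we get $c=0$, so $\xi=0$.
\hfill $\Box$ \medskip

Apply this lemma to $\xi=(dQ)^{-1}\delta Q$, for which $\xi(g)=-u\cdot\delta Q$. We obtain
that (B3) and (B5) hold as soon as all states of $Z$ are visible. We also obtain:
\begin{equation}\label{ker}
\begin{array}{c}\mbox{if $D\delta=0$ on $Z$, then modulo deformations of the first kind}\\
\mbox{all components of $\delta$ are constant multiples of $q$.}\end{array}
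\end{equation}

\section{Construction of blocks}\label{constr}

\subsection{Standard blocks}\label{standard}

A standard block has no parameters and no hidden states. It has a {\em weight}
$w\in[0,1]$ and two distinguished states, called {\em off} and {\em on}, with values $0$
and $w$.

In the resultant problem, take $B=\{\pm1\}^{42}$, the equations (\ref{Q}), and
\begin{equation}\label{gb}
g=w\,\frac{1+x_1}2+\theta\Big(\psi(x)+\sum_jy_j+\kappa(x_2-1)\Big).
\end{equation}
The states off and on are $x=(\mp1,1,\dots,1)$, $y_j=\beta_j(x)$. The quadratic polynomial
$\psi$ has leading part $l_1^2$ and is chosen so that $\psi+\sum y_j$ vanishes at these two
states. The small constant $\theta>0$ will be fixed later. The number $\kappa\in[0,1]$ is a
{\em label}, used only in \S\ref{degree}. By \S\ref{prel} this is a block.

In the cubic problem we use the function
$$\Delta(y,\ell)=27\,y_1y_2(y_1+y_2-\ell).$$
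For fixed $\ell\ne0$ it has three {\em saddles} $(0,0)$, $(\ell,0)$, $(0,\ell)$ with value
$0$, and the {\em center} $y^0(\ell)=(\ell/3,\ell/3)$ with value $-\ell^3$. For $w=1$ take
$g=-\Delta(y,1)$. For $w<1$ fix a large integer $A$ and perturb $-A\Delta(y,1)$ so that its
critical values become $0,w,0,A$. This is possible because the four critical values can be
varied independently. Condition (B3) is clear. Conditions (B2) and (B4) follow from
M.~Noether's theorem: for a totally real system, a polynomial of degree $\le d$ vanishing
at all states equals $\sum h_iQ_i$ with $\deg h_i\le d-2$.

In both problems the standard blocks lie in a compact family of blocks.

\subsection{The core in the resultant problem}

Put $\one=(1,\dots,1)$ in the space with coordinates $(s_1,s_2,x_1,\dots,x_a)$. The sign
vectors $e\in\{\pm1\}^a$ act on the coordinates $x_i$.

\begin{lemma}\label{flips}
There is $a\ge42$, depending only on $K$, with the following property. In any neighborhood
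of $\one$ there is an open set $T$ such that, for some quadratic polynomial $\varphi$, the
functions
$$\varphi(ep)-\varphi(p)-2,\qquad e\ne(1,\dots,1),$$
define in $T$ a regular domain which contains $\one$ and is homotopy equivalent to $K$.
\end{lemma}

{\it Proof.} Take $\Theta$ and $\eta$ from Lemma \ref{dowker}, and a small $t>0$. Name some
of the coordinates $x_i$ as $X_0,\dots,X_k,Y_1,\dots,Y_l$, and put $U_i=(X_i-X_0)/t$,
$V_j=(Y_j-1)/t$. Let $f_\nu$ run over the affine functions
$$t(U_i-\eta),\quad t(1-\eta-U_i),\quad t(V_j-\eta),\quad t(1-\eta-V_j),$$
$$t\pm(X_0-1),\qquad t\pm(s_i-1).$$
The remaining coordinates $x_i$ form pairs $\rho_\nu,\rho'_\nu$, one pair for each $f_\nu$.
For $1\ll A_1\ll A_2$ put
$$\varphi=-A_2\Big(\big(\sum X_i\big)^2+\sum Y_j\Big)-A_1\Theta(U,V)
+\sum_\nu\big(\rho_\nu\rho_\nu'-(2+f_\nu)\rho_\nu-2\rho'_\nu\big).$$

Consider the increment $\varphi(ep)-\varphi(p)$ for $p$ near $\one$. It is large if $e$
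changes some $Y_j$, or some but not all of the $X_i$. It is $2A_1\Theta+O(1)$, in the $C^1$
sense, if $e$ changes all $X_i$ and no $Y_j$. If $e$ changes only coordinates
$\rho_\nu,\rho_\nu'$, and at least two of them, it exceeds $3$. For the change of $\rho_\nu$
alone it is $2\rho_\nu(2+f_\nu-\rho'_\nu)$, and for that of $\rho'_\nu$ alone it is
$2\rho'_\nu(2-\rho_\nu)$. By Lemma \ref{stab} it suffices to study, for positive
$\rho_\nu,\rho_\nu'$, the inequalities
\begin{equation}\label{lim}
\Theta>0,\qquad 2+f_\nu-\rho'_\nu-1/\rho_\nu>0,\qquad 2-\rho_\nu-1/\rho'_\nu>0 .
\end{equation}

Adding the last two gives $\rho_\nu+1/\rho_\nu+\rho'_\nu+1/\rho'_\nu<4+f_\nu$. Hence
$f_\nu>0$. Conversely, if $f_\nu>0$ then they have a solution with $\rho_\nu=1$. In the same
way, the non-strict inequalities define a compact set within $O(\sqrt t)$ of $\one$. The
left-hand sides are concave in $(\rho_\nu,\rho_\nu')$. So the domain (\ref{lim}) projects
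with convex fibers onto the product of a box and the domain of Lemma \ref{dowker}, and is
homotopy equivalent to $K$.

To prove regularity, take an inward vector of this product and lift it as follows. If
$f_\nu>0$, move $(\rho_\nu,\rho_\nu')$ fast enough towards an interior point of its fiber.
If $f_\nu=0$, then $\rho_\nu=\rho_\nu'=1$, and we take $\dot\rho_\nu=0$,
$\dot\rho_\nu'=\dot f_\nu/2$. Finally, rescale the $x_i$ so that some point of the domain
with $s=(1,1)$ becomes $\one$. \hfill $\Box$

\begin{proposition}\label{core1}
In the resultant problem there is a core for $K$.
\end{proposition}

{\it Proof.} Use the second set $B$ of \S\ref{prel}. Choose the $\beta_j$ first, and then
take $T$ in Lemma \ref{flips} very small. By Lemma \ref{stab} we may assume that $\varphi$
is generic. Consider the system consisting of the polynomials (\ref{Q}) and
$$G=\varphi-\varphi(\one)+A(q-1)+\lambda\sum_j y_j-2,$$
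with large $A$ and small $\lambda>0$. For $p\in T$ replace each of its components $f$ by
$$f_p=f-\frac{f(p,\beta(\one))-f(\one,\beta(\one))}{q(p)}\;q ,$$
where $(p,\beta(\one))$ is the point with base coordinates $p$ and $y_j=\beta_j(\one)$. The
system $(Q_p,G_p)$ is totally real and has three sorts of states.

--- The states of $Z$. They and their values do not depend on $p$, and these values are
less than $-1$ for large $A$.

--- The states $(p,\pm\beta_j(\one))$, with values $-2+\lambda\sum\pm\beta_j(\one)$.

--- The states over the points $ep\ne p$, with values
$\varphi(ep)-\varphi(p)-2+\lambda\sum y_j$.

Declare the last sort hidden. By Lemmas \ref{flips} and \ref{stab}, the hidden values define
a regular domain $O\ni\one$ homotopy equivalent to $K$. Condition (B1) holds since $Z$ is
fixed and affinely spans the space. Condition (B2) holds since $q(p)\ne0$. Conditions (B3)
and (B5) were proved in \S\ref{prel}.

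By (\ref{ker}), it remains to check (B4) in the space of systems obtained by adding
multiples of $q$ to the components. For such a system the states of the second sort are
$(p',\pm y'_j)$, with values $c+\lambda\sum\pm y'_j$. The numbers $(p',y',c)$ are local
coordinates on this space, since the added multiples are recovered from them as in the
formula for $f_p$. The condition $D\delta=0$ at these states means that $\dot y'=0$ and
$\dot c=0$. So $\delta$ is tangent to the family. \hfill $\Box$

\subsection{The core in the cubic problem}

For a cubic polynomial $f$ and a point $p$, denote by $f_{[p]}$ the result of subtracting
from $f$ its first order Taylor polynomial at $p$.

\begin{lemma}\label{gap}
There are a totally real cubic $f$ and an open set $T$ with the following properties. All
$f_{[p]}$, $p\in T$, are totally real. The values of $f_{[p]}-1$ at the critical points
other than $p$ define a regular domain homotopy equivalent to $K$.
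\end{lemma}

{\it Proof.} A generic small perturbation of $-\Delta(y,1)$ has its lowest critical value at
a saddle. Choose affine coordinates $P,P'$ centered at this saddle in which the quadratic
part is $PP'$. Take $l$ copies of this cubic, in variables $P_j,P_j'$. Add the cubics
$\zeta^2+\zeta^3$, $X_i^2+X_i^3$ ($i\le k$), and $Y_j^2+Y_j^3$ ($j\le l$). Write
$\Theta(X,Y)=\sum\Theta_j(X)Y_j$ and add also
$$\kappa\,\zeta\sum_j\big(P_j\Theta_j(X)-P'_jY_j\big)$$
with small $\kappa\ne0$. We obtain a totally real cubic $f^1$ in the variables
$x=(\zeta,X,Y,P,P')$, whose strictly lowest critical value is at the origin.

Let $H$ be the Hessian matrix of $f^1$ at $x$, and $\chi=H^{-1}(d\zeta,d\zeta)$. Where
$\zeta=P=P'=0$ we have $\chi=1/(2+2\kappa^2\Theta(X,Y))$. For $0<t'\ll t\ll1$ let $f_\nu>0$
be the affine inequalities
$$\eta<X_i/t<1-\eta,\quad\eta<Y_j/t<1-\eta,\quad -t'<P_j<t',\quad -t'<P_j'<t'.$$
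By Lemmas \ref{dowker} and \ref{stab} (after dividing $P,P'$ by $t'$), the inequalities
$f_\nu>0$, $\chi<1/2$ define in the hyperplane $\zeta=0$ a regular domain $O^1$ homotopy
equivalent to $K$.

For small $\lambda>0$ put $\ell_\nu=1+\lambda f_\nu$. Add two more indices $\nu=\pm$, with
$\ell_\pm=1\pm\zeta+3\lambda/4$, and define
$$f=f^1(x)/\lambda+\sum_\nu\Delta(y_\nu,\ell_\nu(x)),\qquad y_\nu\in\R^2 .$$
Let $p=(x,(y_\nu))$, with $x$ near the origin and $y_\nu$ near $y^0(\ell_\nu(x))$. The
equations $\lambda\partial_xf_{[p]}=0$, $\partial_yf_{[p]}=0$ depend smoothly on $\lambda$.
At $\lambda=0$ they have the maximal number of non-degenerate real solutions, because the
$\ell_\nu$ do not vanish at the critical points of $f^1$ (where $\zeta$ is close to $0$ or
$-2/3$). So $f_{[p]}$, and likewise $f$, is totally real.

The critical points of $f_{[p]}$ not lying over a neighborhood of $x$ have positive values
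of order $1/\lambda$. The others correspond to the choices of a saddle or the center for
each $\nu$. The choice of all centers gives $p$. A choice with two or more saddles gives a
value greater than $3/2$.

Now choose the $i$-th saddle for one index $\nu$ and the centers for the others. Eliminating
the variables $y$, we get a function $f^1_{[x]}/\lambda+\Psi$, where $\Psi$ is smooth in all
the data. Its critical value near $x$ is
$$\Psi(x)-\frac\lambda2H^{-1}(d\Psi(x),d\Psi(x))+O(\lambda^2).$$
Substitute $\zeta=\lambda\hat\zeta$ and $y_\nu=y^0(\ell_\nu(x))+\lambda\hat y_\nu$. Then
$$\Psi(x)=\ell_\nu(x)^3+\lambda L_i(\hat y_\nu)+O(\lambda^2),\qquad
d\Psi(x)=3\,d\ell_\nu+O(\lambda).$$
Here $-L_i$ is the pairing, by the Hessian of $\Delta(y,1)$ at the center, with the vector
from the center to the $i$-th saddle. So $L_1,L_2,L_3$ span the dual plane and have zero sum.
As $\lambda\to0$, the corresponding critical value of $(f_{[p]}-1)/\lambda$ tends, with its
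derivatives, to
$$L_i(\hat y_\nu)+3f_\nu\qquad\mbox{or}\qquad
L_i(\hat y_\pm)\pm3\hat\zeta+\frac92\Big(\frac12-\chi\Big).$$
The domain where these limits are positive is fibered over $O^1$. Its fibers are products
of open simplices whose sizes are proportional to $f_\nu$ and $\frac12-\chi$. It is regular:
take an inward vector of $O^1$ and contract the coordinates $\hat y,\hat\zeta$ fast enough.
It remains to apply Lemma \ref{stab}. \hfill $\Box$

\begin{proposition}\label{core2}
In the cubic problem there is a core for $K$.
\end{proposition}

{\it Proof.} Denote by $x$ all the variables of the cubic $f$ of Lemma \ref{gap}. For large
$A$, let $\beta_p(x)$ be the affine function for which $p$ is a critical point of
$f+\beta_p^3$ with value $A^3$. Explicitly, $\beta_p(p)^3=A^3-f(p)$ and
$d\beta_p=-df(p)/3\beta_p(p)^2$. Thus $f+\beta_p^3=A^3+f_{[p]}+O(A^{-3})$. Put
$$G_p(x,s)=f(x)+\Delta(s,-\beta_p(x))-A^3-1,\qquad s\in\R^2 .$$
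The saddles of $\Delta$ give three states over each critical point of $f$. They form a set
$Z$, and their values do not depend on $p$. The center gives one state over each critical
point of $f+\beta_p^3$. So $G_p$ is totally real. Declare visible the states of $Z$ and the
center over $p$, whose value is $-1$. By Lemmas \ref{gap} and \ref{stab}, the hidden values
define a regular domain homotopy equivalent to $K$.

The set $Z$ affinely spans the space and the $x$-coordinates of its points are fixed, while
the last visible state has $x=p$. This gives (B1). An affine function equal to $G_p$ on $Z$
would not depend on $s$, and would be $-A^3+O(1)$ at the last visible state. This gives (B3).

Put $q=s_1s_2$. Modulo $q$, the partial derivatives of $G_p$ are those of $f$ and
$27s_i(s_i+\beta_p)$. Hence, modulo affine multiples of $q$ and of these derivatives, any
cubic polynomial has the form $R_0(x)+s_1R_1(x)+s_2R_2(x)$. If it vanishes on $Z$, then all
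$R_i$ vanish at the critical points of $f$. By Noether's theorem, the cubic is then a sum of
affine multiples of the derivatives of $G_p$ and of a term $q\ell$ with affine $\ell$. Using
$s_i\,\partial G_p/\partial s_i$, we can make $\ell$ independent of $s$. Vanishing at the
last visible state means that $\ell(p)=0$.

On the other hand, the tangent vectors to the family are $27q\dot\beta_p$. Here
$\dot\beta_p(p)=0$, because the critical value $A^3$ is fixed. The map
$\dot p\mapsto\dot\beta_p$ is injective, because $p$ is a non-degenerate critical point. By
dimension, we get all such $\ell$, which proves (B4). The same reduction in degree $2$ proves
(B2). \hfill $\Box$

\section{Rigidity of the sum of blocks}\label{rigid}

\subsection{The model family}

Fix a core $(Q_p,G_p)$ for $K$, with visible values in $[-A,-1]$. Let $N$ be large, and put
$$M=\lfloor\sqrt N\rfloor,\qquad \eps=2^{-M},\qquad \Lambda=N/2A .$$
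We write $\tO(\eta)$ for a quantity bounded by $N^c\eta$, where $c$ does not depend on $N$
or $p$. Thus $\tO(\eps)$ tends to zero faster than any power of $N$. Polynomials are
measured by the Euclidean norm of their coefficients.

Take standard blocks $(Q_b,g_b)$, $b=1,\dots,N$, in separate groups of variables. For each
$j=1,\dots,M$, fifteen of them have weight $2^{-j}$; they form the {\em level} $j$. The other
$N-15M$ have weight $1$ and form the level $0$. In the resultant problem, the $b$-th block has
the label $b/N$. The core is the block number $0$, with $g_0=\Lambda G_p$. The {\em model
system} $F_p$ has all the equations of these blocks and the function
$$g=\Lambda G_p+\sum_{b\ge1}g_b-\mu+\gamma .$$
Here $\mu$ is the minimum of $\sum_{b\geq1}g_b$ over the states, and $\gamma\in[0,\eps]$.

The system $F_p$ is totally real, and its states are the collections of states of the
blocks. We call a state visible if its core part is visible. In the cubic problem $\mu=0$.
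In the resultant problem we fix $\theta$ in (\ref{gb}), independently of $N$, so small that
$-\Lambda/2\le\mu\le0$.

Modulo $\eps\Z$ there are only $\tO(1)$ different visible values. Indeed, the weights lie in
$\eps\Z$, the labels contribute $\theta/N$ times an integer of size $O(N^2)$, and the other
terms of the $g_b$, $b\ge1$, range over a fixed finite set. So we can choose $\gamma$ such that
\begin{equation}\label{margin}
|g(z)|\ge\eps N^{-c}\quad\mbox{for all visible states }z .
\end{equation}

All large numbers $n$ of variables can be obtained from finitely many cores. In the resultant
problem we add extra functions $\beta_j$ to the core. In the cubic problem one extra variable
$X_i$ adds five variables to the core and so changes the parity of $n$.

We shall decompose functions on the visible states as follows. In each block choose a visible
{\em base state}; in a standard block it is the state off. Let $\Phi_b$ be the space of
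functions on the visible states of block $b$ that vanish at the base state. Subtracting
constants, we regard $g_b$, the coordinates and the components of $u$ as elements of $\Phi_b$.
Let $H_b$ be the span of the coordinates and of the components of $u$. By (B3) we can write
$$\Phi_b=\R g_b\oplus R_b,\qquad R_b\supset H_b,$$
with uniformly bounded projections. A function on the visible states of $F_p$ is a sum of
components in the products $\Phi_{b_1}\otimes\dots\otimes\Phi_{b_r}$ over distinct blocks. We
call $r$ the {\em order} of the component. By (\ref{D}), in both problems $D\delta$ lies in the
space
$${\mathcal E}=\R+\sum\Phi_b+\sum\Phi_b\otimes H_c+\sum H_b\otimes H_c\otimes H_e .$$
Put ${\mathcal H}=\R+\sum H_b$. By (\ref{second}), the deformations of the second kind give
exactly the functions $gh$, $h\in\mathcal H$.

Let $\cT_p$ be the sum of the tangent spaces at $F_p$ to the $\Gamma$-orbit and to the model
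family.

\begin{lemma}\label{free}
The map ${\rm Lie}\,\Gamma\oplus\{\dot p\}\to\cT_p$ has an inverse of norm $\tO(1)$.
\end{lemma}

{\it Proof.} For $\delta\in\cT_p$ we have $D\delta=gh$ on the visible states. The component of
$gh$ in $R_b\otimes g_c$ gives the part of $h$ in $H_b$. So $h$ is recovered, and by (B3) so is
the part of $\delta$ of the second kind. Subtract it. Now the velocity of the states is the sum
of the affine field $-\xi$ and the velocity caused by $\dot p$. By (B1) and (B3) it determines
both. What remains determines the coefficients of the $Q_i$. Each step consists of $\tO(1)$
linear operations, each of norm $\tO(1)$, applied to the results of the previous steps.
\hfill $\Box$

\subsection{Averaging over the level sets}

The next lemma builds measures with matching moments on the level sets of a sum with binary
weights. Such measures are a known tool in the theory of polynomial threshold functions, see
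\cite{Sh}, and \cite{Bei} for the role of exponential weights.

Let $I$ consist of the core and at most three standard blocks. Write $\sum'$ for the sum over
the blocks not in $I$.

\begin{lemma}\label{ruler}
For each $\tau\in\eps\Z\cap[10,3N/4]$ there is a probability measure on the collections of
states off and on of the blocks not in $I$, with the following properties.

1. $\sum'g_b=\tau$ on its support.

2. The mean of any function of $r\le3$ blocks is a polynomial in $\tau$ of degree $\le r$.
\end{lemma}

{\it Proof.} Let $\varrho$ be the density of the sum of four independent random variables
uniform on $[-\frac12,\frac12]$ (the cubic B-spline). Its Fourier transform vanishes to order
four at the non-zero integers. By the Poisson formula, the sums
$\sum_{k\in\Z}\varrho(k-t)(k-t)^r$, $r\le3$, do not depend on $t$, and the sum for $r=0$ is $1$.

Put $\tau'=\tau-6(1-\eps)$. For $0\le j<M$ take independent random integers $k_j$ with
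probabilities $\varrho(k_j-2^j\tau')$, and put $k_M=2^M\tau'$. The variables
$e_j=k_j-2^j\tau'$ lie in $[-2,2]$, and their joint moments of degree $\le3$ do not depend on
$\tau$. Define the integers
$$S_0=k_0=\tau'+e_0,\qquad S_j=6+k_j-2k_{j-1}=6+e_j-2e_{j-1}\in[0,12]\quad(j\ge1).$$
Then $\sum2^{-j}S_j=\tau$. At each level $j$ switch on a uniformly random set of $S_j$ blocks
not in $I$; there are enough of them. Given the $S_j$, the probability that $r$ given blocks
are on is a polynomial of degree $r$ in the $S_j$. Its mean is therefore a polynomial in $\tau$
of degree $\le r$. \hfill $\Box$ \medskip

Below, $\|f\|$ is the maximum of $|f|$ over the visible states.

\begin{lemma}\label{multiple}
Let $f\in\mathcal E$, and suppose that $f(z)\,{\rm sign}\,g(z)\ge-\eta$ at all visible states
with $|g(z)|\le\eps$. Then $\|f-gh\|=\tO(\eta+\eps\|f\|)$ for some $h\in\mathcal H$.
\end{lemma}

{\it Proof.} Call a quantity {\em small} if it is $\tO(\eta+\eps\|f\|)$. Let $z$ be a
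collection of visible states of the blocks of $I$, and let $g(z)$ be the value obtained when all
other blocks are off. By the choice of $\Lambda$ and $\theta$,
$$\Lambda/2-O(1)\le-g(z)\le N/2+O(1).$$
Let $P(z,\tau)$ be the mean of $f(z,\cdot)$ over the measure of Lemma \ref{ruler}. It is a
cubic polynomial in $\tau$, bounded by $\|f\|$ at the admissible points. So its derivative is
$\tO(\|f\|)$ on $[10,3N/4]$. Let $\tau_-<-g(z)<\tau_+$ be consecutive points of $\eps\Z$. The
hypothesis gives $P(z,\tau_+)\ge-\eta$ and $P(z,\tau_-)\le\eta$. Hence the function
$$\cM_If(z)=P(z,-g(z))$$
is small, for every $I$.

The operator $\cM_I$ is defined on all functions with components of order $\le3$. It is linear,
has norm $\tO(1)$, and kills $g\mathcal H$. It acts on a product by keeping the factors belonging
to $I$ and replacing the other $r$ factors by a polynomial in $g(z)$ of degree $\le r$.

We now descend on the order. Take $I\ni b,c,e$. The components of $f$ and of $\cM_If$ in
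$R_b\otimes R_c\otimes R_e$ coincide. Indeed, any additional term involving all three blocks
depends on one of them only through the factor $g_b$, $g_c$ or $g_e$. So all components of $f$ of
order three are small, and we discard them. For the same reason, we can then discard the
components in $R_b\otimes R_c$.

The remaining part of order two is $\sum_{b\ne c}h_{bc}\otimes g_c$ with $h_{bc}\in H_b$, by the
definition of $\mathcal E$. For $b,c\in I$, the component of $\cM_If$ in $R_b\otimes g_c$ is
$(h_{bc}+h'_b)\otimes g_c$, where $h_b'$ does not depend on $c\in I$. Taking $I\ni b,c,c'$, we see
that $h_{bc}-h_{bc'}$ is small. So, after subtracting an element of $g\mathcal H$, we can discard
all components of order two.

In the same way, the components in $R_b$ are small, and the coefficients of the $g_b$ differ from
one another by small amounts. After subtracting a multiple of $g$ we are left with a constant. It
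is fixed by $\cM_I$, so it is small too. \hfill $\Box$

\subsection{The rigidity estimate}

\begin{proposition}\label{rig}
Let $\delta$ be orthogonal to $\cT_p$. Suppose that $D\delta(z)\,{\rm sign}\,g(z)\ge-\eta$ at all
visible states with $|g(z)|\le\eps$. Then $|\delta|=\tO(\eta)$.
\end{proposition}

{\it Proof.} Call a quantity small if it is $\tO(\eta+\eps|\delta|)$. It suffices to prove that
$\delta$ is small modulo $\cT_p$. By Lemma \ref{multiple} we can subtract a deformation of the
second kind so that $\|D\delta\|$ becomes small.

In the cubic problem, $D\delta$ is the restriction of $\delta$ to the states. In each block, choose
a basis of polynomials of degree $\le3$ compatible with the degree and with the subspace of
polynomials vanishing at the visible states. Expand $\delta$ in products of these basis elements.
By (B2) and (B4), the products containing a vanishing factor lie in $\cT_p$. The other products are
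linearly independent on the visible states, and their coefficients are $\tO(\|D\delta\|)$. This
proves the assertion.

In the resultant problem, let $\delta Q_b$ be the deformation of the equations of block $b$, and
let $u_b$ be the corresponding part of $u$. Modulo additions of the equations of other blocks,
$$\delta Q_b=\sum_\omega\omega\,A_{b,\omega},\qquad\deg A_{b,\omega}\le2-\deg\omega .$$
Here $A_{b,\omega}$ depends on block $b$ only, and $\omega$ runs over a product basis of quadratic
polynomials in the other blocks, taken modulo their equations. By (B2) the $\omega$ are linearly
independent on the visible states. All terms of $D\delta$ except $u_b\cdot\delta Q_b$ are quadratic
in the variables of block $b$. Hence each $u_b\cdot A_{b,\omega}$ differs from a quadratic
polynomial by a small function.

If $\deg\omega=2$, then $A_{b,\omega}$ is small by (B5). If $\omega=1$, then by (B4) we can make
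$A_{b,\omega}$ small by subtracting an element of $\cT_p$. If $\omega$ is a coordinate, then by (B5)
$A_{b,\omega}$ is close to a combination of the derivatives $\partial_iQ_b$. The terms with $i\ne0$
are removed by the affine fields $\omega\,\partial_i$.

So we may assume that $\delta Q_b=\ell_b\,\partial_0Q_b$, where $\ell_b$ is a linear form in the
other blocks. Since $u_b\cdot\partial_0Q_b=2g_b-\partial_0g_b$, we get
$$D\delta=2\sum_b\ell_bg_b+(\mbox{a quadratic polynomial}).$$
Apply in block $b$ a functional which kills the affine functions but not $g_b$. Apply in block $c$ a
functional which kills $1$, $g_c$ and all coordinates but one. Such functionals exist by (B3). The
result is a non-zero multiple of a single coefficient of $\ell_b$, so all $\ell_b$ are small.
Finally, $\delta g$ is then small on the visible states, and by (B2) it is small modulo the $Q_i$.
\hfill $\Box$

\section{The thin chamber}\label{chamber}

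Consider the disc bundle
$$\cN=\{(p,\delta):\ p\in T,\ \delta\perp\cT_p,\ |\delta|<\eps^{2/3}\}.$$
The Jacobian matrix of the equations $Q$ of the model is block diagonal at each state, with uniformly
bounded inverse. Therefore all systems $F_p+\delta$ are totally real. Their values $v_z(p,\delta)$ have
first and second derivatives of size $\tO(1)$. By Lemma \ref{free}, so do the spaces $\cT_p$ as
functions of $p$.

Let $C\subset\cN$ be the open set where $v_z$ has the sign of $g(z)$ for each visible state $z$, and
$v_z>0$ for each hidden one.

\begin{proposition}\label{thin}
For large $N$, the closure $\overline C$ of $C$ in $\cN$ is compact, $|\delta|=\tO(\eps)$ on it, and
$C$ is homotopy equivalent to $K$.
\end{proposition}

{\it Proof.} For visible $z$ we have $v_z=g(z)+D\delta(z)+\tO(\eps^{4/3})$. So on $C$ the hypothesis of
Proposition \ref{rig} holds with $\eta=2\eps$, and $|\delta|=\tO(\eps)$. For a hidden state $z$ with
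core part $z'$ we then have
\begin{equation}\label{hidden}
v_z=\Lambda G_p(z')+c_z+\tO(\eps).
\end{equation}
Here $c_z\ge0$ is a constant, and $c_z\le\eps$ for some $z$ over each $z'$. Thus all hidden values of
the core are $\ge-\tO(\eps)$, and $p$ lies in an arbitrarily small neighborhood of $\overline O$. This
proves the first two assertions.

Let $X$ be an inward field of $O$. Lift it to a field $\tilde X$ on $\cN$ by the connection given by
orthogonal projection. Let $Y$ be the field $\dot p=0$, $\dot\delta=-\delta$. Consider a point of
$\overline C$ where $v_z=0$.

If $z$ is visible, then $v_z(p,0)=g(z)$ is constant, so $\tilde Xv_z=\tO(\eps)$. By the Taylor formula,
$Yv_z=g(z)+\tO(\eps^2)$. By (\ref{margin}), there is $R=\tO(1)$ such that both $Y$ and $\tilde X+RY$
move $v_z$ towards the sign of $g(z)$.

If $z$ is hidden, then $G_p(z')=\tO(\eps)$ by (\ref{hidden}). So the derivative of this hidden value of
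the core along $X$ exceeds a positive constant. The derivative of $v_z$ along $\tilde X+RY$ is $\Lambda$
times this one, up to $\tO(\eps)$, and is positive.

Hence $C$ is invariant under the forward flow of $\tilde X+RY$. Let $\phi$ be the time one map of $X$. It
takes a neighborhood of $\overline O$ into a fixed compact subset of $O$. Over this subset the hidden
values are positive, so the fibers of $C$ contain $\delta=0$ and are invariant under $Y$. Consider the maps
$$C\to O,\ \ (p,\delta)\mapsto\phi(p),\qquad O\to C,\ \ p\mapsto(\phi(p),0).$$
They are homotopy inverse to one another: follow the flow for time two, and then contract $\delta$ to zero.
\hfill $\Box$

\section{From the chamber to a connected component}\label{global}

Let $\Omega$ be the space of systems without complex common zeros, or the space of non-singular cubics. By
\S\ref{states} we have an equivariant map
$$\Pi:\Gamma\times C\to\Omega,\qquad(\gamma,p,\delta)\mapsto\gamma(F_p+\delta).$$
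By Lemma \ref{free} and the estimate $|\delta|=\tO(\eps)$, it is a local diffeomorphism. It is also injective
in a neighborhood of radius $N^{-c}$ of any point $(1,p,0)$. The systems corresponding to $\overline C\sm C$
are not in $\Omega$. It remains to control the non-compactness of $\Gamma$.

We use the following facts from \cite{MFK} (Theorems 1.10 and 2.1, Corollary 2.5, Proposition 4.2). The
quotient map is continuous on the set of semistable points, and its fiber through a stable point is one
orbit. The action on the set of stable points is proper. Stability is tested by the Hilbert--Mumford
criterion. Non-singular cubics are stable.

\subsection{Stability}

Let $L$ be the complex span of the $n$ components of a system, or of the $n$ partial derivatives of a cubic
form. We regard it as a point of the Grassmannian, with the action of $SL(n,\C)$. A common zero of $L$ in
$\CP^{n-1}$ is {\em simple} if the differentials of the forms have rank $n-1$ there.

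\begin{lemma}\label{HM}
Let $L$ be an $n$-dimensional space of quadratic forms in $\C^n$ that has only simple common zeros and contains
no form of rank one. Then $L$ is semistable. If $L$ is not stable, then either

1. $L$ contains $r$ independent forms in $r$ linear variables, for some $0<r<n$, or

2. $L$ has a common zero and contains a form of rank two.
\end{lemma}

{\it Proof.} Take coordinates $X_1,\dots,X_n$ with weights $w_1\le\dots\le w_n$, not all equal, and the dual
basis $e_1,\dots,e_n$. Let $a_i$ be the least number such that the coefficients of the monomials of weight
$\le a_i$ have rank $\ge i$ on $L$. The least weight of a non-zero Pl\"ucker coordinate of $L$ is $\sum a_i$.
We must prove that $\sum a_i\le2\sum w_i$ and study the case of equality.

If $L$ has no common zero in the span of $e_1,\dots,e_i$, then its restriction to this span has dimension
$\ge i$. So $a_i\le2w_i$. Suppose that $a_i=2w_i$ for all $i$, and let $r$ be the number of variables of the top
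weight. Then we are in case 1. This settles the case without common zeros.

Otherwise let $k$ be the first index for which this span contains a common zero. A change of basis preserving
the flag does not change the $a_i$, so we may assume that this zero is $e_k$. Shift the weights so that $w_k=0$.
The zero is simple, so the coefficients of $X_kX_j$, $j\ne k$, are independent on $L$. Hence $a_i\le w_{i+1}$ for
$k\le i<n$. Since $X_n^2\notin L$, we also have
$$a_n\le w_n+w_{n-1}\le\sum_{i>k}w_i .$$
Adding these inequalities to $a_i\le2w_i$, $i<k$, we obtain semistability.

Suppose that all of them are equalities. If $w_n=0$, then $a_i=2w_i$ for all $i$, and we are in case 1. If
$w_n>0$, then $w_{n-2}\le0$, and $L$ contains a non-zero form all of whose monomials have weight
$\ge w_n+w_{n-1}$. This form is divisible by $X_n$ or depends only on $X_{n-1},X_n$. So we are in case 2.
\hfill $\Box$

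\begin{lemma}\label{lowrank}
Let $L$ correspond to a point $(p,\delta)\in\overline C$. Any form in $L$ of unit norm and of rank $\le4$ is within
$\tO(\eps)$ of a linear combination of the equations $Q_b$ of at most four blocks of $F_p$.
\end{lemma}

{\it Proof.} Up to $\tO(\eps)$, the form is a combination of the equations of the blocks and of $g$ (of
$\partial_0g$ in the cubic problem). On the hyperplane $z_0=0$ this combination has a block diagonal matrix, whose
fifth singular value is $\tO(\eps)$. So all but four diagonal blocks are $\tO(\eps)$. By (B3), the leading part of
$g_b$ (or of $\partial_0g_b$, which equals $3g_b$ on the states) is independent of the leading parts of the
components of $Q_b$. Hence the coefficient of $g$, and those of the equations of all but four blocks, are
$\tO(\eps)$. \hfill $\Box$

\begin{lemma}\label{stable}
All systems of $\overline C$ are semistable, and all systems of $C$ are stable.
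\end{lemma}

{\it Proof.} The common zeros of $L$ are states, so they are simple. By Lemma \ref{lowrank}, a unit form
$\ell^2\in L$ would be $\tO(\eps)$ at all states. This is impossible, since the states affinely span the space. So
$L$ is semistable. An invariant of the gradient of a cubic is an invariant of the cubic, so this finishes the cubic
problem.

In the resultant problem we must exclude case 1 of Lemma \ref{HM} for a system $(Q,g)$ of $C$. Suppose that
$L_1\subset L$ has dimension $r$ and that its forms have a common kernel $E_1$ of dimension $n-r>0$. We know that
$r\ge2$. So the intersection $L_2$ of $L_1$ with the span of $Q$ is non-zero.

Take a visible state $z$ with value $v=\tO(\eps)$; it exists by Lemma \ref{ruler}. Regard $z$ as a vector in $\C^n$.
A unit form of $L_2$ has gradient $\ge N^{-c}$ at $z$ and zero gradient on $E_1$. So there is a linear form $\ell$ of
norm $\tO(1)$ with $\ell(z)=1$ and $\ell|_{E_1}=0$.

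The forms of $L_2$ vanish on the projective space $P$ of dimension $n-r$ spanned by $z$ and $E_1$. The zeros of $Q$
are isolated and non-degenerate. Hence $\dim L_2=r-1$, and $P$ contains $2^{n-r}$ states. Let $z'\ne z$ be one of them.

Take $g_1\in L_1$ congruent to $g$ modulo $Q$. Then $L_2$ and $g_1-v\ell^2$ give $r$ forms in $r$ variables with the
common zero $z$. So some non-trivial combination of them is singular at $z$, and hence along $P$. Since $z$ is a
non-degenerate zero of $Q$, this combination can be written as $g-v\ell^2+c\cdot Q$. Therefore
$u(z)=u(z')+\tO(\eps)$.

But the component of $u$ corresponding to the equation of $y_j$ is, up to $\tO(\eps)$, equal to $-\theta/2y_j$ or
$-\Lambda\lambda/2y_j$. Different states of a block have different vectors $y$, because the $\beta_j^2$ span all
quadratic polynomials in the base coordinates and $T$ is small. This is a contradiction. \hfill $\Box$

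\subsection{The covering}

\begin{proposition}\label{cover}
The map $\Pi$ is a finite covering of a connected component $U$ of $\Omega$. In the resultant problem, $U$ is also a
component of $W^n\sm\Sigma$.
\end{proposition}

{\it Proof.} Let $F_i$ be systems of $C$, and let $\gamma_iF_i\to F_\infty\in\Omega$. Passing to a subsequence, assume
that $F_i\to F_*\in\overline C$. Both limits are semistable, and they have the same image in the quotient. The
resultant (or the discriminant) is an invariant that does not vanish at $F_\infty$, so it does not vanish at $F_*$.
Thus $F_*\in C$. Both limits are then stable, and the properness of the action gives a convergent subsequence of the
$\gamma_i$. So $\Pi$ is a proper local diffeomorphism from a connected manifold, which proves the first assertion.

Let $U'$ be the component of $W^n\sm\Sigma$ containing $U$. The systems with a non-real common zero have codimension
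at least two. Hence $U=U'\cap\Omega$, and $U$ is dense in $U'$. Suppose that some $F_\infty\in U'$ has a non-real zero.
We may take $F_\infty$ generic among the real systems vanishing at this point.

Such a system is stable by Lemma \ref{HM}. Indeed, its only zeros are two simple conjugate ones. Further, the condition
that $r$ given forms have a given kernel of dimension $e$ has codimension at least $r(en-\binom e2-2)$ in our space of
systems. For $e=n-r$, and for $r=1$, $e=n-2$, this exceeds the number $r(n-r)+e(n-e)$ of parameters when $n$ is large.

Write $F_\infty=\lim\gamma_iF_i$. As above, $F_*$ is stable and a subsequence of the $\gamma_i$ converges in $\Gamma$.
So $F_*\in\overline C$ has a non-real zero, although it is totally real. This contradiction shows that $U'=U$.
\hfill $\Box$ \medskip

Theorem \ref{t2} follows from Propositions \ref{thin} and \ref{cover}. \hfill $\Box$

\subsection{The degree of the covering}\label{degree}

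\begin{proposition}\label{one}
In the resultant problem, if $T$ is small enough and $N$ is large, then $\Pi$ has degree one.
\end{proposition}

We shall recover the coordinates of the system $F_\one$ from its forms of rank two. Call {\em cube coordinates} the
linear forms $z_0$, $z_0-2s_1$, $z_0-2s_2$, and the $x_i$ of all blocks. The span $\mathcal Q$ of the equations $Q$ of
$F_\one$ is generated by the set $\cR$ of the forms
$$X^2-X'^2\quad(X,X'\mbox{ cube coordinates}),\qquad y_j^2-\beta_j^2,$$
which we consider up to scalar factors. Call {\em exceptional} the three of them that depend only on $z_0,s_1,s_2$.

We use three more properties of generic $\beta_j$, written in the cube coordinates of their block (including $z_0$).
All their coefficients are non-zero. The off-diagonal parts of different $\beta_j^2$ are not proportional. No signed
permutation of these coordinates, except $\pm1$, takes $\beta_1$ to a multiple of some $\beta_j$.

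\begin{lemma}\label{ranktwo}
1. The forms of rank two in $\mathcal Q$ are exactly those of $\cR$.

2. If a form in $\mathcal Q$ vanishes on the kernel of $f\in\cR$, then it is a multiple of $f$. For non-exceptional $f$
the same holds in ${\mathcal Q}+\R q$.
\end{lemma}

{\it Proof.} An element of $\mathcal Q$ is $\sum a_j(y_j^2-\beta_j^2)+f_0$, where $f_0$ is diagonal in the cube coordinates
and has zero trace.

1. The rank is the number of non-zero $a_j$ plus the rank of $f_0-\sum a_j\beta_j^2$. Two non-zero $a_j$ are impossible,
since the off-diagonal terms do not cancel. If there is one, then $f_0-a_j\beta_j^2$ has rank one. It is then determined
by its off-diagonal terms, so $f_0=0$. If there is none, then $f_0\in\cR$.

2. Let $f=y_j^2-\beta_j^2$. All other $a_i$ vanish, and $f_0+cq=\beta_j\ell$ for a linear form $\ell$. The left-hand side
vanishes on the product of the sets $B$, where $\beta_j\ne0$. So $\ell=0$. Now let $f=X^2-X'^2$. All $a_i$ vanish. If $f$ is
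not exceptional, then $q$ keeps an off-diagonal term on $\{X=X'=0\}$, so $c=0$. Hence $f_0$ is a multiple of $f$.
\hfill $\Box$ \medskip

{\it Proof of Proposition \ref{one}.} We show that $F_\one$ has only one preimage. Let $\gamma F_\one=F_p+\delta$ with
$(p,\delta)\in C$. Let $L$ be the span of this system, and let $h$ be the substitution of variables defined by $\gamma$. In
the next paragraph, ``close'' means as close as we wish if $T$ is small and $N$ is large. The required size of $T$ depends
only on the $\beta_j$, because only boundedly many blocks are involved at a time.

By Lemmas \ref{lowrank} and \ref{ranktwo}(1), every form of rank two in $L$ is close, up to a factor, to some $f\in\cR$. Two
non-proportional such forms cannot be close to the same $f$. Otherwise, scale them so that their difference is orthogonal to
$f$. The normalized difference has rank $\le4$, so it is close to $\mathcal Q$ by Lemma \ref{lowrank}. It is also almost
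tangent at $f$ to the manifold of forms of rank two, that is, it almost vanishes on the kernel of $f$. This contradicts Lemma
\ref{ranktwo}(2).

So there is a permutation $\pi$ of $\cR$ such that $hf$ is close to $\pi f$ up to a factor. If $\pi f$ is not exceptional, the
distance is $\tO(\eps)$. Indeed, the equations of $F_p$ lie in ${\mathcal Q}+\R q$, and by Lemma \ref{ranktwo}(2) this space
meets the above tangent space only along $\pi f$.

The linearly dependent triples in $\cR$ are the triangles of the complete graph on the cube coordinates. The permutation $\pi$
preserves them. Hence it acts on the edges of this graph by a permutation $X\mapsto\pi X$ of the vertices. The form $hX$ spans
the intersection of the planes $\langle hX,hX'\rangle$ and $\langle hX,hX''\rangle$. Using edges with non-exceptional images,
we get $hX=c_X(\pi X+\tO(\eps))$ and $c_X^2/c_{X'}^2=1+\tO(\eps)$. Rescale $h$ so that $c_{z_0}=1$. Then $h$ acts on the cube
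coordinates as a signed permutation $h_0$, up to $\tO(\eps)$.

The form $h\beta_j$ lies in the plane spanned by the factors of $h(y_j^2-\beta_j^2)$. This plane is within $\tO(\eps)$ of some
$\langle y_i,\beta_i\rangle$. There are only boundedly many cases to compare, so $h_0\beta_j$ is exactly a multiple of $\beta_i$.
By the genericity assumptions, $h_0$ fixes $z_0$, permutes the standard blocks, and respects the numbering of the coordinates in
them. It is the identity on the core, which has more cube coordinates than a standard block. The factors $hy_j\pm h\beta_j$ have
known directions and known difference. So $hy_j$ is, up to sign and $\tO(\eps)$, the corresponding variable $y_j$ of the image
block. Extend $h_0$ accordingly.

Since $hg\in L$, the polynomial $h_0g$ is a multiple of $g$ modulo ${\mathcal Q}+\R q$, up to $\tO(\eps)$. Compare the coefficients
in (\ref{gb}) and in the core. The quadratic terms show that the factor is $1$. The terms with $y_j$ show that all signs are
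positive. The labels show that the blocks are not permuted.

Thus $h=1+\tO(\eps)$. The components of $F_p-F_\one$ are multiples of $q$, which is independent of the components of $F_\one$.
Therefore $\gamma=1+\tO(\eps)$ and $p=\one+\tO(\eps)$. By the local injectivity of $\Pi$ we get $\gamma=1$ and
$(p,\delta)=(\one,0)$. \hfill $\Box$ \medskip

Theorem \ref{t1} follows from Propositions \ref{thin}, \ref{cover} and \ref{one}. \hfill $\Box$

\section{Concluding remarks}

{\bf 1. Small dimensions.} In \cite{V3} it is asked whether the answer for $n=3$ can be obtained by the methods used for homogeneous
spaces. Theorem \ref{t1} says nothing about $n=3$, but it shows that in general the topology of a component modulo $\Gamma$ is subject
to no restriction. Our values of $n$ are very large. What is the least $n$ for which, say, a free non-abelian group is a factor of the
fundamental group of a component? \medskip

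{\bf 2. The finite covering.} The covering in Theorem \ref{t2} is non-trivial, since the function $\Delta$ has the symmetries of a
triangle. We have not proved that a component with a free action and the quotient homotopy equivalent to $K$ exists in the cubic
problem. \medskip

{\bf 3. Other numbers of equations.} The proof uses that for $k=n$ the resultant is a hypersurface with non-resultant systems on both
sides. For $k<n$ a generic wall has resultant systems on one side, and for $k>n$ the space $W^k\sm\Sigma$ is connected. We do not treat
the analogs of Theorem \ref{t1} in these cases.

\end{document}
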